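\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=15.2cm,textheight=23.7cm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\setlist{nosep,leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title[An elementary proof of a Lewy theorem]{An elementary proof of the Lewy theorem for harmonic quasiregular mappings in three-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lewy proved that injective harmonic mappings of planar domains have no critical
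points. Kalaj and Zhu recently obtained a counterpart in \(\R^3\): a
nonconstant sense-preserving harmonic quasiregular mapping has \(J_f>0\)
everywhere. Their proof combines Reshetnyak's theorems with a second-order trace
identity for the Jacobian on the sphere. We give a short proof that needs
neither, and in which the Jacobian is never differentiated. Given a homogeneous
harmonic mapping with positive Jacobian, we vary one component linearly until
the Jacobian first vanishes. One Taylor term then shows that the Jacobian has
already changed sign. The main tools are Euler's identity and the mean value
property.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lewy's theorem and bounded distortion}

By a theorem of Lewy \cite{Lewy1936}, the Jacobian of an injective harmonic
mapping of a planar domain has no zeros. Wood \cite{Wood1991} showed that
injectivity is not enough in \(\R^3\). It is enough for gradients of harmonic
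functions of three variables, by a later theorem of Lewy \cite{Lewy1968}; see
also Gleason and Wolff \cite{GleasonWolff}.

Another possible hypothesis is bounded distortion. Let \(\Omega\subset\R^3\) be
a domain. A mapping \(f\in W^{1,3}_{\operatorname{loc}}(\Omega,\R^3)\) is
sense-preserving quasiregular if, for some constant \(K\ge1\),
\begin{equation}\label{distortion}
        \norm{Df}^3\le KJ_f
\end{equation}
almost everywhere. It is quasiconformal if it is also a homeomorphism. The
sense-reversing notions are obtained by reflecting the target. We call \(f\)
harmonic if its three components are harmonic.

Bo\v zin and Mateljevi\'c \cite{BozinMateljevic} proved that a harmonic
quasiconformal mapping satisfying \eqref{distortion} with \(K<9\) has
nonvanishing Jacobian. Kalaj and Zhu \cite[Theorem 1.1]{KalajZhu} removed both
the bound on \(K\) and the injectivity. The aim of this paper is a simpler proof
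of their theorem.

\begin{theorem}[Kalaj--Zhu]
\label{thm-main}
Every nonconstant sense-preserving harmonic quasiregular mapping
\(f:\Omega\to\R^3\) of a domain \(\Omega\subset\R^3\) satisfies
\[
        J_f>0\qquad\text{everywhere in }\Omega.
\]
Hence \(f\) is a local real-analytic diffeomorphism, and the Jacobian of a
harmonic quasiconformal homeomorphism between domains of \(\R^3\), of either
orientation, has no zeros.
\end{theorem}

\subsection{The homogeneous obstruction}

As in \cite{BozinMateljevic,KalajZhu}, we pass to the leading Taylor term of
\(f\) at a zero of \(J_f\). This reduces Theorem~\ref{thm-main} to the following
statement, which is \cite[Proposition 4.1]{KalajZhu} and carries the difficulty.

\begin{theorem}[Kalaj--Zhu]
\label{thm-homogeneous}
If \(P:\R^3\to\R^3\) is a homogeneous harmonic polynomial mapping of degree
\(m\ge2\), then \(J_P\) has a zero on \(S^2\).
\end{theorem}

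In \cite{KalajZhu}, the reduction uses Reshetnyak's compactness theorem and the
discreteness of quasiregular mappings. Theorem~\ref{thm-homogeneous} is then
proved by computing the spherical Laplacian of \(J_P\) at a minimum. That
computation involves the second variation of a determinant, the differentiated
eigenvalue equation, and a quadratic form in the second derivatives of \(P\)
which turns out to have a sign. We know of no other proof in the literature.

\subsection{The first-order route}

We use instead that the Jacobian is \emph{linear in each component}. Suppose
that \(P=(p,v,w)\) has positive Jacobian on \(S^2\). For \(m\ge2\) there is a
harmonic polynomial \(h\) of degree \(m\) outside the span of \(p,v,w\). Replace
\(p\) by \(h-tp\), with \(t\) as large as possible subject to the Jacobian being
nonnegative. The new Jacobian has a zero on \(S^2\), and the differential has
rank two there because \(v\) and \(w\) have not changed. At such a point the
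leading term of the Jacobian is a nonconstant harmonic polynomial, so the
Jacobian changes sign. This is a contradiction.

Reshetnyak's theorems are also avoided: we take leading terms twice, and use
nothing about quasiregular mappings except the inequality \eqref{distortion}.

The ideas have the following sources. Passing to a linear combination of the
components that has a critical point goes back to Lewy \cite{Lewy1936}. A second
blow-up that removes a variable is the familiar device of dimension reduction.
The extremal choice of \(t\) is adapted from the supporting-plane argument of
Alexandrov \cite{Alexandrov} and of Han, Nadirashvili and Yuan \cite{HNY}, who
proved linearity theorems for functions on \(\R^3\) that are homogeneous of
degree one; see \cite{GalvezMira} for that subject and
Remark~\ref{rem-alexandrov} for the connection. What we add is the application
of this argument to Theorem~\ref{thm-homogeneous}, in a form that needs only
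Taylor's formula. No result of the papers cited is used in the proof.

Section~\ref{sec-blowups} treats leading terms, and Section~\ref{sec-sign}
proves the sign-change lemma. Theorems~\ref{thm-homogeneous} and \ref{thm-main}
are proved in Sections~\ref{sec-obstruction} and \ref{sec-lewy}.
Section~\ref{sec-limits} comments on the limits of the method.

\section{Blow-ups and leading terms}
\label{sec-blowups}

We write \((x,y,z)\) for the coordinates of \(\R^3\) and \(e_1,e_2,e_3\) for the
standard basis. Harmonic mappings are real analytic. For such mappings
\eqref{distortion} holds at every point by continuity, so that \(J_f\ge0\), and
\(Df=0\) wherever \(J_f=0\). A homogeneous polynomial \(g\) of degree \(m\)
satisfies Euler's identity
\begin{equation}\label{Euler}
        Dg(\xi)\xi=mg(\xi).
\end{equation}

Let \(g\) be a harmonic function or mapping that vanishes at a point \(a\), but
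not identically near \(a\). Its \emph{leading term} at \(a\) is the nonzero
homogeneous polynomial \(Q\), of some degree \(k\ge1\), for which
\begin{equation}\label{leading}
        g(a+\xi)=Q(\xi)+O(|\xi|^{k+1}),
        \qquad
        Dg(a+\xi)=DQ(\xi)+O(|\xi|^{k}).
\end{equation}
It is harmonic, because \(\Delta Q\) is the part of degree \(k-2\) in the Taylor
series of \(\Delta g\). If \(Dg(a)=0\), then \(k\ge2\).

\begin{lemma}
\label{lem-leading}
Let \(Q\) be the leading term of \(g\) at \(a\).
\begin{enumerate}[label=(\roman*)]
\item If \(g\) takes values in \(\R^3\) and satisfies \eqref{distortion} near
\(a\), then \(Q\) satisfies \eqref{distortion} on \(\R^3\).
\item If \(g\) is a homogeneous polynomial and \(a=e_3\), then \(Q\) does not
depend on \(z\).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have \(r^{1-k}Dg(a+r\xi)\to DQ(\xi)\) as \(r\downarrow0\), and both sides
of \eqref{distortion} are homogeneous of degree three in the differential.

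(ii) If \(g\) has degree \(m\), then \eqref{Euler} and \eqref{leading} give
\[
        g_z(e_3+\xi)=mg(e_3+\xi)-Dg(e_3+\xi)\xi=O(|\xi|^k).
\]
The part of degree \(k-1\) on the left is \(Q_z\). Hence \(Q_z=0\).
\end{proof}

\begin{proposition}
\label{prop-positive}
If a nonconstant homogeneous harmonic polynomial mapping \(P:\R^3\to\R^3\)
satisfies \eqref{distortion}, then \(J_P>0\) on \(S^2\).
\end{proposition}

\begin{proof}
Otherwise, after a rotation, \(J_P(e_3)=0\). Then \(DP(e_3)=0\), and
\(P(e_3)=0\) by \eqref{Euler}. Let \(Q\) be the leading term of \(P\) at
\(e_3\). Lemma~\ref{lem-leading}(ii) gives \(J_Q\equiv0\), and then
Lemma~\ref{lem-leading}(i) gives \(DQ\equiv0\). But a leading term is not
constant.
\end{proof}

\section{The sign-change lemma}
\label{sec-sign}

For functions \(u,v,w\) on \(\R^3\), put
\[
        J(u,v,w)=\det(\nabla u,\nabla v,\nabla w)
        =\nabla u\cdot(\nabla v\times\nabla w).
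\]

\begin{lemma}
\label{lem-sign}
Let \(u,v,w\) be homogeneous harmonic polynomials of degree \(m\ge1\) on
\(\R^3\), with \(u\not\equiv0\). Suppose that at some \(\theta\in S^2\) we have
\(\nabla u(\theta)=0\), while \(\nabla v(\theta)\) and \(\nabla w(\theta)\) are
linearly independent. Then \(J(u,v,w)\) takes both signs.
\end{lemma}

\begin{proof}
Rotate so that \(\theta=e_3\). Then \(u(e_3)=0\) by \eqref{Euler}. By
Lemma~\ref{lem-leading}(ii), the leading term of \(u\) at \(e_3\) is a harmonic
polynomial \(Q(x,y)\) in two variables, of degree \(k\ge2\).

We work on the plane \(z=1\), and put \(\rho=\sqrt{x^2+y^2}\). It suffices to
show that the lowest-order term of \(J(u,v,w)\) at \(\rho=0\) is a nonzero
harmonic polynomial of positive degree. Indeed, such a term has mean zero on
circles about the origin, so it takes both signs, and then so does \(J(u,v,w)\).
Write
\[
        \nabla v(e_3)\times\nabla w(e_3)=(\alpha,\beta,\gamma)\ne0 .
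\]

\emph{Case 1: \((\alpha,\beta)\ne(0,0)\).} Since
\(\nabla u=(Q_x,Q_y,0)+O(\rho^k)\), we have
\[
        J(u,v,w)=\alpha Q_x+\beta Q_y+O(\rho^k).
\]
The polynomial \(\alpha Q_x+\beta Q_y\) is harmonic and homogeneous of degree
\(k-1\ge1\). It is not zero, for otherwise \(Q\) would be a harmonic function of
the single variable \(\beta x-\alpha y\), and hence affine.

\emph{Case 2: \(\alpha=\beta=0\).} Now \(\nabla v(e_3)\) and \(\nabla w(e_3)\)
span \(e_3^\perp\). An invertible linear change of the pair \((v,w)\) multiplies
\(J(u,v,w)\) by a nonzero constant, so we may assume that these gradients are
\(e_1\) and \(e_2\). By \eqref{Euler}, \(v(e_3)=w(e_3)=0\). Thus, on our plane,
\(v=x+O(\rho^2)\) and \(w=y+O(\rho^2)\). There Euler's identity reads
\(xu_x+yu_y+u_z=mu\), and likewise for \(v\) and \(w\). A column operation
therefore gives
\[
        \frac1m\,J(u,v,w)
        =\det\begin{pmatrix}
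        u_x&u_y&u\\ v_x&v_y&v\\ w_x&w_y&w
        \end{pmatrix}
        =\det\begin{pmatrix}
        Q_x&Q_y&Q\\ 1&0&x\\ 0&1&y
        \end{pmatrix}
        +O(\rho^{k+1}).
\]
(To check the error term, divide the first rows by \(\rho^{k-1}\) and the last
columns by \(\rho\). The two matrices become bounded and differ by \(O(\rho)\).)
The last determinant is
\[
        Q-xQ_x-yQ_y=(1-k)Q,
\]
which is again a nonzero harmonic polynomial of positive degree.
\end{proof}

\section{The homogeneous obstruction in dimension three}
\label{sec-obstruction}

\begin{proof}[Proof of Theorem~\ref{thm-homogeneous}]
Suppose that \(P=(p,v,w)\) has no zero of its Jacobian on \(S^2\). Changing the
sign of \(p\) if necessary, we have \(J(p,v,w)>0\) on \(S^2\). Let
\[
        h=\operatorname{Re}(x+iy)^m .
\]
Since \(m\ge2\), we have \(\nabla h(e_3)=0\), whereas the gradients of \(p,v,w\)
at \(e_3\) are linearly independent. Hence \(h\) is not a linear combination of
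\(p,v,w\). Put
\begin{equation}\label{extremal}
        t=\min_{S^2}\frac{J(h,v,w)}{J(p,v,w)},
\end{equation}
and let \(\theta\in S^2\) be a point where the minimum is attained. Then
\(J(h-tp,v,w)\) vanishes at \(\theta\). It is nonnegative on \(S^2\), and so on
\(\R^3\) by homogeneity.

The vectors \(\nabla v(\theta)\) and \(\nabla w(\theta)\) are independent, so
\(\nabla(h-tp)(\theta)\) lies in their span. Choose \(b,c\in\R\) such that
\[
        u=h-tp-bv-cw
\]
satisfies \(\nabla u(\theta)=0\). Then \(u\not\equiv0\) and
\(J(u,v,w)=J(h-tp,v,w)\ge0\), contrary to Lemma~\ref{lem-sign}.
\end{proof}

\begin{remark}
\label{rem-alexandrov}
The choice \eqref{extremal} has a geometric meaning. Use \(Y=P(x,y,z)\) as local
coordinates, and write \(h=H\circ P\). Then \(H\) is homogeneous of degree one
and solves the elliptic equation
\(\sum_{i,j}(\nabla P^i\cdot\nabla P^j)H_{ij}=0\), where \(P^1,P^2,P^3\) are the
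components of \(P\). The quotient in \eqref{extremal} is
\(\partial H/\partial Y_1\). Minimizing it amounts to touching the image of
\(\nabla H\) by a supporting plane, as in \cite{Alexandrov,HNY}.
\end{remark}

\section{The Jacobian nonvanishing theorem}
\label{sec-lewy}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We know that \(J_f\ge0\). Suppose that \(J_f(a)=0\), so that \(Df(a)=0\). Since
\(f\) is analytic and nonconstant on the connected set \(\Omega\), the mapping
\(f-f(a)\) has a leading term \(P\) at \(a\), of degree \(m\ge2\). By
Lemma~\ref{lem-leading}(i), \(P\) satisfies \eqref{distortion}.
Proposition~\ref{prop-positive} gives \(J_P>0\) on \(S^2\), which contradicts
Theorem~\ref{thm-homogeneous}. Therefore \(J_f>0\) in \(\Omega\).

By the analytic inverse function theorem, \(f\) is a local real-analytic
diffeomorphism. The assertion on quasiconformal homeomorphisms follows, after a
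reflection of the target in the sense-reversing case.
\end{proof}

\section{Sharpness and limits of the method}
\label{sec-limits}

\begin{remark}
The independence of \(\nabla v(\theta)\) and \(\nabla w(\theta)\) cannot be
dropped from Lemma~\ref{lem-sign}. The icosahedral cubic of
\cite[Theorem 1.4]{KalajZhu} has nonnegative Jacobian, and two of its components
have a critical point at \(e_3\). This is why we vary only one component of
\(P\): the rank of the differential then cannot fall below two.
\end{remark}

\begin{remark}
The upper bound on the dimension is used in Case 1 of Lemma~\ref{lem-sign}. A
harmonic polynomial on \(\R^3\) that is constant in two independent directions
is affine. In \(\R^n\) with \(n\ge4\) this fails, as \(x_1x_2\) shows, and we
make no claim about those dimensions. In the plane, the homogeneous harmonic
polynomials of degree \(m\) form a space of dimension only two. The extra
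polynomial \(h\) is then unavailable, in agreement with the example
\(\zeta\mapsto\zeta^m\).
\end{remark}

\end{document}
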